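\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\diam}{\diamondsuit}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Leq}{\mathcal{L}_\mu^{=}}
\newcommand{\Lord}{\mathcal{L}_\mu^{<}}
\newcommand{\VLeq}{\vec{\mathcal{L}}_\mu^{=}}
\newcommand{\VLord}{\vec{\mathcal{L}}_\mu^{<}}
\newcommand{\freshpath}{\textsc{\#Path}}
\newcommand{\infsucc}{\textsc{InfSucc}}
\newcommand{\evensucc}{\textsc{EvenSucc}}
\newcommand{\chain}{\textsc{Chain}}

\begin{document}

\title{Expressiveness of $\mu$-calculi with Atoms, without Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{modal $\mu$-calculus, sets with atoms, supports}

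\begin{abstract}
Klin and \L{}e\l{}yk proved that the scalar and vectorial $\mu$-calculi over equality and ordered atoms have four different expressive powers, and that none of them defines the existence of an infinite path without repeated atoms. We give a short proof of this theorem by induction on formulas, with no use of parity games or bisimulation games. The proof also shows that the two intermediate calculi are incomparable.
\end{abstract}

\maketitle

\section{Introduction}

The $\mu$-calculus with atoms \cite{KL17,KL19} describes transition systems whose states carry data from an infinite domain $\A$. Its disjunctions may range over that domain, as long as they are finite up to a renaming of data. For example,
\[
\textstyle\bigvee_{a\in\A}\nu X.(a\wedge\diam X)
\]
says that a single value persists along some infinite path. Data may be compared for equality or for order, and a fixpoint may bind one variable or a whole family of them. These two choices give four calculi.

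The main expressiveness theorem of Klin and \L{}e\l{}yk \cite[Sects.~10--11]{KL19} says that the four calculi are all different, and that even the strongest cannot define \freshpath{}, the existence of an infinite path on which no atom is repeated. Their proof first establishes a parity game semantics, by adapting the classical adequacy theorem. From it they derive invariance under two kinds of bisimulation with registers. Finally they construct winning strategies in the associated bisimulation games.

We prove the whole theorem directly from the fixpoint semantics. The idea is that each set of states met in evaluating a formula depends on at most $k$ atoms, for a number $k$ determined by the formula. The truth set is therefore built from basic predicates by complement, $\diam$ and union, without ever leaving the sets that depend on $k$ atoms. For \freshpath{} it then suffices to give two transition relations, one with a path as required and one without, whose operators $\diam$ agree on such sets. This takes one application of the pigeonhole principle.

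Much is inherited from \cite{KL19}: the four properties, their defining formulas up to small changes, and the idea of bounding supports along the branches of a formula. We note further debts as they arise. Our first lemma is a relative of the classical observation that the stages of a fixpoint are definable with boundedly many variables; see \cite{KV92}. The undefinability of \freshpath{} in the weakest calculus goes back to \cite{KL17}. Later work \cite{EK19,BT26} responds to this limitation by adding freshness tests to the logic, and we know of no proof of the theorem other than that of \cite{KL19}. The results of that paper on decision problems have direct proofs, and we do not revisit them.

Section~\ref{s:defs} contains the definitions and the theorem, and Section~\ref{s:ind} two induction principles. The calculi are separated in Section~\ref{s:sep}. Section~\ref{s:lim} treats \freshpath{} and can be read straight after Lemma~\ref{l:vec}. Section~\ref{s:fut} comments on an open problem.

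\section{$\mu$-calculus with atoms}\label{s:defs}

\subsection{Sets with atoms}

Let $\A=\mathbb{Q}$. An \emph{automorphism} is any bijection of $\A$ in the case of \emph{equality atoms}, and an increasing bijection in the case of \emph{ordered atoms}. Automorphisms act by renaming, $x\mapsto x\cdot\pi$, on all objects built from atoms. A finite set or sequence of atoms \emph{supports} $x$ if every automorphism that fixes each of these atoms fixes $x$. If $x$ has a finite support then it has a least one, written $\supp(x)$ \cite[Cors.~9.4, 9.5]{BKL14}. It is \emph{equivariant} if $\supp(x)=\emptyset$. A finitely supported set is \emph{orbit-finite} if it is a finite union of orbits of the automorphisms that fix its support. To fix a set of atoms will always mean to fix it pointwise.

Given two finite subsets of equal size of an open interval, some increasing, piecewise linear bijection maps one onto the other and is the identity outside the interval. In particular:
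\begin{equation}\label{e:move}
\parbox{.85\textwidth}{if a finite set $F$ is disjoint from $[a,b]$, then some increasing bijection fixes $F$ and maps $a$ to $b$, and its inverse maps $b$ to $a$.}
\end{equation}

\subsection{Syntax and semantics}

Basic predicates are atoms. Variables come from an equivariant set, so they may be indexed by atoms too.

\begin{defin}[Syntax]
Formulas are given by
\[
\textstyle\phi ::= a \mid X \mid \neg\phi \mid \diam\phi \mid \bigvee\Phi \mid \mu X.\{Y.\phi_Y\}_{Y\in V}.
\]
The set of disjuncts $\Phi$ and the set of equations $\{Y.\phi_Y\}_{Y\in V}$ are orbit-finite, $X\in V$, and the variables of $V$ occur only positively in the $\phi_Y$. A formula is \emph{scalar} if every such $V$ in it is a singleton. A \emph{sentence} is a formula without free variables.
\end{defin}

As usual, $\bigwedge$ and $\nu$ are defined by duality. We write $\VLeq$ and $\VLord$ for the full, or \emph{vectorial}, calculi over equality and ordered atoms, and $\Leq$ and $\Lord$ for their scalar fragments.

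A \emph{model} $\K$ consists of a set $K$ of states, a transition relation $\to$, and a labelling of states by sets of atoms, all hereditarily finitely supported. For $Z\subseteq K$, let $\diam Z$ be the set of states that have a successor in $Z$.

\begin{defin}[Semantics]
Let $\rho$ be an \emph{environment}, that is, a partial map from variables to subsets of $K$, defined on all free variables of the formula at hand. Then $\sem{a}_\rho$ is the set of states whose label contains $a$, $\sem{X}_\rho=\rho(X)$, and $\neg,\diam,\bigvee$ are interpreted as complement, $\diam$ and union. For $\phi=\mu X.\{Y.\phi_Y\}_{Y\in V}$ and an ordinal $\alpha$, let $\rho_\alpha$ agree with $\rho$ outside $V$, and put
\begin{equation}\label{e:approx}
\textstyle\rho_\alpha(Y)=\bigcup_{\beta<\alpha}\sem{\phi_Y}_{\rho_\beta}\qquad\text{for }Y\in V.
\end{equation}
These \emph{approximants} increase to the least solution of the equations, and $\sem{\phi}_\rho=\rho_\alpha(X)$ for all large $\alpha$. We omit $\rho$ when it is empty.
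\end{defin}

\subsection{The expressiveness theorem}

For a state $x$, let $R(x)$ be the union of the labels of its successors. We consider four properties of $x$.
\begin{itemize}
\item \infsucc{}: the set $R(x)$ is infinite.
\item \evensucc{}: the set $R(x)$ is finite and of even size.
\item \chain{}: there is a \emph{chain} from $x$, that is, an infinite path $x=x_0\to x_1\to\cdots$ with singleton labels, on which $x_{2i}$ and $x_{2i+3}$ have equal labels for all $i$.
\item \freshpath{}: there is an infinite path from $x$ on which the labels at distinct positions are disjoint.
\end{itemize}
A property is \emph{definable} if some sentence, not necessarily equivariant, holds exactly in the states that have it.

\begin{thm}\label{t:main}\leavevmode
\begin{enumerate}
\item \infsucc{} is definable in $\Lord$, but not in $\VLeq$.
\item \chain{} is definable in $\VLeq$, but neither in $\Leq$ nor in $\Lord$.
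\item \evensucc{} is definable in $\VLord$, but neither in $\VLeq$ nor in $\Lord$.
\item \freshpath{} is definable in none of the four calculi.
\end{enumerate}
The negative statements hold already over equivariant, orbit-finite models.
\end{thm}

All of this is due to \cite{KL19}, except the undefinability of \chain{} in $\Lord$. With that addition, (1) and (2) show that $\Lord$ and $\VLeq$ are incomparable. Both lie between $\Leq$ and $\VLord$, so all four inclusions are strict.

\section{Induction principles}\label{s:ind}

The \emph{children} of a formula are its immediate subformulas; for a fixpoint formula we count both the $\phi_Y$ and the variables $Y\in V$. Define the \emph{width} of $\phi$ by
\[
w(\phi)=|\supp(\phi)|+\max\{w(\psi)\mid\psi\text{ is a child of }\phi\},
\]
where $\max\emptyset=0$. This number is finite by induction, since renaming preserves width and the children fall into finitely many orbits.

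Throughout this section, fix an equivariant model $\K$ and a number $k\geq1$. Every semantic clause, including \eqref{e:approx}, then commutes with renaming. An automorphism that fixes the arguments of one of these constructions therefore fixes its result. So complement and $\diam$ preserve supports, and:
\begin{equation}\label{e:supp}
\parbox{.85\textwidth}{if $T$ supports $\phi$ and $\rho$, then $T$ supports $\sem{\phi}_\rho$. If $\phi$ is a fixpoint formula, then $T$ also supports each $\rho_\alpha$, so $T\cup\supp(Y)$ supports $\rho_\alpha(Y)$.}
\end{equation}

\subsection{The vectorial calculus}

Call a set of states \emph{small} if it is supported by at most $k$ atoms.

\begin{lem}\label{l:vec}
Let $\C$ be a family of small sets that contains every $\sem{a}$ and is closed under complement and $\diam$. Suppose that a union of members of $\C$ is in $\C$ whenever it is small. Then $\sem{\phi}\in\C$ for every sentence $\phi$ of width at most $k$.
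\end{lem}

\begin{proof}
We show by induction on $\phi$ that $\sem{\phi}_\rho\in\C$ whenever all values of $\rho$ are in $\C$ and $|\supp(\rho)|+w(\phi)\leq k$. Predicates, variables, $\neg$ and $\diam$ are immediate. A disjunction denotes a union of members of $\C$, which is small by \eqref{e:supp}.

For a fixpoint formula, we show by induction on $\alpha$ that all values of $\rho_\alpha$ are in $\C$. Let $Y\in V$ and $\beta<\alpha$. By \eqref{e:supp},
\[
|\supp(\rho_\beta)|+w(\phi_Y)\leq|\supp(\rho)|+|\supp(\phi)|+w(\phi_Y)\leq k,
\]
so $\sem{\phi_Y}_{\rho_\beta}\in\C$ by the two inductive hypotheses. The union $\rho_\alpha(Y)$ of these sets is supported by $\supp(\rho)\cup\supp(\phi)\cup\supp(Y)$. Since $Y$ is a child of $\phi$, it is small, and hence in $\C$.
\end{proof}

\subsection{The scalar calculus}

For a scalar fixpoint, the term $\supp(Y)$ in \eqref{e:supp} is redundant, because the only bound variable is supported by $\supp(\phi)$. This lets the family $\C$ vary with the atoms met on the way down a formula. The next lemma takes over the role of the stack bisimulations of \cite{KL19}. Below, $\sigma$ and $\tau$ range over sequences of at most $k$ atoms, and $\sigma\preceq\tau$ means that $\sigma$ is a prefix of $\tau$, possibly equal to it.

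\begin{lem}\label{l:sca}
For each $\sigma$, let $\C_\sigma$ be a family of $\sigma$-supported sets of states. Suppose that:
\begin{enumerate}
\item[(a)] $\C_\sigma$ contains $\sem{a}$ for each $a$ in $\sigma$, and is closed under complement and $\diam$;
\item[(b)] $\C_\sigma\subseteq\C_\tau$ whenever $\sigma\preceq\tau$;
\item[(c)] a union of members of $\bigcup_{\tau\succeq\sigma}\C_\tau$ is in $\C_\sigma$ whenever $\sigma$ supports it.
\end{enumerate}
Then for every scalar sentence $\phi$ of width at most $k$, the set $\sem{\phi}$ belongs to some $\C_\tau$.
\end{lem}

\begin{proof}
Suppose that $\sigma$ supports $\rho$, that all values of $\rho$ are in $\C_\sigma$, and that $|\sigma|+w(\phi)\leq k$. Let $\tau$ be $\sigma$ followed by any listing of $\supp(\phi)$. We show by induction on $\phi$ that $\sem{\phi}_\rho\in\C_\tau$.

By (b), all values of $\rho$ are in $\C_\tau$, which settles variables. Condition (a) settles predicates, and also $\neg\psi$ and $\diam\psi$, which have the same support as $\psi$. For a disjunction, apply the inductive hypothesis to each disjunct with $\tau$ in place of $\sigma$, and use (c) and \eqref{e:supp}. For $\mu X.\{X.\psi\}$, the sequence $\tau$ supports $X$, and hence both $\rho_\alpha$ and $\rho_\alpha(X)$. If $\rho_\beta(X)\in\C_\tau$ for all $\beta<\alpha$, then the inductive hypothesis applies to $\psi$ and each $\rho_\beta$, again with $\tau$ in place of $\sigma$. By (c) we get $\rho_\alpha(X)\in\C_\tau$, so this holds for all $\alpha$.
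\end{proof}

\section{Separation results}\label{s:sep}

We now prove parts (1)--(3) of Theorem~\ref{t:main}. A set \emph{separates} two states if it contains exactly one of them. In each lower bound we fix an arbitrary $k\geq1$ and rule out sentences of width at most $k$.

One kind of model is used twice. For an equivariant, orbit-finite family $\mathcal S$ of sets of atoms, the model $\K_{\mathcal S}$ has the set of states $\A\cup\mathcal S$. An atom $a$ has the label $\{a\}$ and no successors. A set $S\in\mathcal S$ has the empty label, and its successors are its elements. Thus $R(S)=S$.

\subsection{The \infsucc{} property}\label{s:inf}

Over ordered atoms, $R(x)$ is finitely supported, so it is a finite union of points and open intervals. Hence $\bigvee_{a<b}\bigwedge_{a<c<b}\diam c$ defines \infsucc{}.

Over equality atoms we compare, as in \cite{KL19}, sets of size $2k$ with their complements. Let $\mathcal S$ consist of all sets of these two kinds. In $\K_{\mathcal S}$, let $\C$ consist of the small sets $Z$ that separate no $S,S'\in\mathcal S$ with $S\cap\supp(Z)=S'\cap\supp(Z)$. This family is closed under complement, and it contains $\sem{a}=\{a\}$ and $\diam\{a\}=\{S\mid a\in S\}$. Since $\diam Z=\bigcup_{a\in Z\cap\A}\diam\{a\}$, only small unions remain to be checked.

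Let $Z$ be a small union of members of $\C$, and put $T=\supp(Z)$. Suppose that $S\in Z_0\subseteq Z$ with $Z_0\in\C$, and that $S\cap T=S'\cap T$. Both $S'$ and its complement have at least $k$ atoms outside $T$. So some bijection $\pi$ that fixes $T$ makes $S'\cdot\pi$ agree with $S$ on the at most $k$ atoms of $\supp(Z_0)$. Then $S'\cdot\pi\in Z_0\subseteq Z$, and hence $S'\in Z$, as required.

By Lemma~\ref{l:vec}, $\sem{\phi}\in\C$ for every sentence of width at most $k$. Choose a finite and a cofinite member of $\mathcal S$, both disjoint from $\supp(\sem{\phi})$. They agree on $\phi$, but they differ on \infsucc{}, and also on \evensucc{}. So neither property is definable in $\VLeq$.\qed

\subsection{The \chain{} property}

With $\theta_b=b\wedge\bigwedge_{d\neq b}\neg d$, the property is defined by
\[
\textstyle\bigvee_{a}\nu X_a.\bigl\{X_b.\bigvee_{c}\bigl(\theta_c\wedge\diam(\theta_b\wedge\diam X_c)\bigr)\bigr\}_{b\in\A}.
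\]
Indeed, interpreting $X_b$ as ``there is a chain whose second state is labelled $\{b\}$'' solves the equations. It is the greatest solution, since unfolding any solution from a state in $X_b$ yields such a chain.

The lower bound works for both kinds of atoms. It keeps the halving of intervals from \cite{KL19}, but changes the model so that increasing bijections suffice.

States will be terms. An atom $c$ is a state with the label $\{c\}$ and with itself as its only successor. A pair $\langle c,\Sigma\rangle$ is a state with the label $\{c\}$ and the set of successors $\Sigma$. We abbreviate $\langle c,\{x\}\rangle$ to $c.x$. Put $n=2^k+1$, fix atoms $a_0<b_0<a_1<b_1<\cdots<a_n<b_n$, and define, for $0<i<n$,
\begin{align*}
P_n&=a_n, & P_i&=\langle a_{i+1},\ \{a_i.P_{i+1}\}\cup D_i\rangle, & P_0&=a_1.a_0.P_1,\\
Q_n&=b_n, & Q_i&=\langle a_{i+1},\ \{b_i.P_{i+1}\}\cup D_i\rangle, & Q_0&=a_1.a_0.Q_1,
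\end{align*}
where $D_i=\{c.Q_{i+1}\mid c\in\A\}$. The states reachable from $P_0$ or $Q_0$, together with all their renamings, form an equivariant, orbit-finite model.

The path $P_0,\,a_0.P_1,\,P_1,\,a_1.P_2,\ldots,P_n,\,P_n,\ldots$ is a chain. A chain from $Q_0$ must reach $Q_1$, and must leave each $Q_i$ through a state labelled $\{a_i\}$. This forces it through $Q_2,\ldots,Q_n$, and $Q_n$ has no successor labelled $\{a_n\}$. So \chain{} holds in $P_0$ and fails in $Q_0$.

For $0\leq i<n$, call $P_i$ and $Q_i$ \emph{twins of level $i$}. For $0<i<n$ and $c\in\{a_{i-1},b_{i-1}\}$, the states $c.P_i$ and $c.Q_i$ are also twins of level $i$. Twins have equal labels. A set is \emph{$m$-blind} if it separates no twins of level at most $m$. Two facts hold for $0<m<n$.
\begin{enumerate}
\item[(i)] \emph{If $Z$ is $m$-blind, then $\diam Z$ is $(m-1)$-blind.} For $0<i<m$, the extra successors $a_i.P_{i+1}$ and $b_i.P_{i+1}$ have twins in $D_i$. So each of $P_i,Q_i$ is in $\diam Z$ exactly when $Z$ meets $D_i$. All other twins of level below $m$ have unique successors, which are twins of level at most $m$.
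\item[(ii)] \emph{If $\supp(Z)$ is disjoint from $[a_m,b_m]$, then $Z$ separates no twins of level $m$.} By \eqref{e:move}, we can map $a_m$ to $b_m$ while fixing $\supp(Z)$ and all $a_j,b_j$ with $j\neq m$. This preserves $Z$, and maps the first of any two twins of level $m$ to the second.
\end{enumerate}

Let $I_\epsilon=\{1,\ldots,2^k\}$, and let $I_{\sigma c}$ be the lower or upper half of $I_\sigma$, chosen to contain no $i$ with $c\in[a_i,b_i]$. There is at most one such $i$ to avoid. Let $\C_\sigma$ consist of the $\sigma$-supported sets that are $(\min I_\sigma-1)$-blind. By (ii), they are even $(\max I_\sigma)$-blind. Condition (a) of Lemma~\ref{l:sca} now follows from (i). Conditions (b) and (c) hold because $\min I_\sigma\leq\min I_\tau\leq\max I_\sigma$ for $\sigma\preceq\tau$.

Hence every scalar sentence of width at most $k$ denotes a $0$-blind set, and does not separate $P_0$ from $Q_0$.\qed

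\subsection{The \evensucc{} property}

For $b<c$, the formula $\eta_{b,c}=\diam c\wedge\bigwedge_{b<e<c}\neg\diam e$ says that $c$ is the least element of $R(x)$ above $b$. In the least solution of
\[
\textstyle E=\bigl\{X_b.\ \bigl(\bigwedge_{c>b}\neg\diam c\bigr)\vee\bigvee_{d>c>b}(\eta_{b,c}\wedge\eta_{c,d}\wedge X_d)\bigr\}_{b\in\A},
\]
$X_b$ holds exactly when the elements of $R(x)$ above $b$ can be exhausted, two at a time, in finitely many steps. So $\bigvee_a\bigl((\bigwedge_{c\leq a}\neg\diam c)\wedge\mu X_a.E\bigr)$ defines \evensucc{} in $\VLord$.

Section~\ref{s:inf} dealt with $\VLeq$. For $\Lord$ we use, like \cite{KL19}, the classical counting argument for linear orders \cite[Ch.~3]{Lib04}, which we give in full. Consider $\K_{\mathcal S}$, where $\mathcal S$ consists of all sets of $3^k$ or $3^k+1$ atoms. The atoms of a sequence $\sigma$ cut $\A$ into points and open intervals, called the \emph{cells} of $\sigma$. Write $S\equiv_\tau S'$ if, for every $\sigma\preceq\tau$ and every cell $G$ of $\sigma$, the numbers $|S\cap G|$ and $|S'\cap G|$ are equal or both at least $3^{k-|\sigma|}$. We claim that
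\begin{equation}\label{e:ext}
\text{if $S\equiv_\sigma S'$ and $\sigma\preceq\tau$, then $S\equiv_\tau S'\cdot\pi$ for some $\pi$ that fixes $\sigma$.}
\end{equation}

It is enough to treat $\tau=\sigma a$. If $a$ occurs in $\sigma$, take the identity. Otherwise, let $G$ be the cell of $\sigma$ that contains $a$, and put $m=3^{k-|\tau|}$. We move points only within $G$, which preserves $\equiv_\sigma$. If $S'\cap G$ and $S\cap G$ have equal sizes, map the former onto the latter. If not, both have at least $3m$ points. Then $S\cap G$ has at least $m$ points on one side of $a$, say on the right; let it have $l$ points on the left. Move $\min(l,m)$ points of $S'\cap G$ to the left of $a$, one onto $a$ if $a\in S$, and the rest, at least $2m-1\geq m$ of them, to the right. This proves \eqref{e:ext}.

Let $\C_\sigma$ consist of the $\sigma$-supported sets that separate no $S\equiv_\sigma S'$. If $Z\in\C_\sigma$ then $Z\cap\A$ is a union of cells of $\sigma$. Such $S$ and $S'$ meet the same cells, so $\diam Z\in\C_\sigma$. The rest of (a) is clear, and so is (b). For (c), let $Z$ be a $\sigma$-supported union as described there, let $S\in Z_0\subseteq Z$ with $Z_0\in\C_\tau$, and let $S\equiv_\sigma S'$. With $\pi$ from \eqref{e:ext} we get $S'\cdot\pi\in Z_0\subseteq Z$, hence $S'\in Z$.

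By Lemma~\ref{l:sca}, a scalar sentence of width at most $k$ denotes a member of some $\C_\tau$. Take $S$ of size $3^k$ and $S'$ of size $3^k+1$. Then $S\equiv_\epsilon S'$, so $S\equiv_\tau S'\cdot\pi$ for some $\pi$. These two states agree on the sentence and differ on \evensucc{}.\qed

\section{Expressiveness limitations}\label{s:lim}

It remains to treat \freshpath{}. From \cite{KL19} we borrow the observation that $k$ atoms cannot meet $k+1$ disjoint intervals. The model is just two copies of one orbit.

\begin{proof}[Proof of Theorem~\ref{t:main}(4)]
We begin with ordered atoms. Fix $k\geq1$ and put $n=k+1$. For $n$-element sets of atoms $A=\{a_1<\cdots<a_n\}$ and $B=\{b_1<\cdots<b_n\}$, write $A\rightsquigarrow B$ if
\[
a_1\leq b_1<a_2\leq b_2<\cdots<a_n\leq b_n.
\]
For each such $A$ the model has two states, $A^0$ and $A^1$, both labelled $A$. The transitions are
\[
A^1\to B^1\ \text{ if }A\rightsquigarrow B,
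\qquad\qquad
A^0\to B^0\ \text{ if }A\rightsquigarrow B\text{ and }A\cap B\neq\emptyset.
\]
The model is equivariant and has two orbits of states. No state $A^0$ satisfies \freshpath{}, since every transition from it repeats an atom. On the other hand, $\{1,\ldots,n\}^1$ does satisfy it, because the sets $\{i+\frac{j}{j+1}\mid 1\leq i\leq n\}$, for $j=0,1,2,\ldots$, are pairwise disjoint and form a $\rightsquigarrow$-path.

Let $\C$ consist of the small sets $Z$ such that $A^0\in Z\iff A^1\in Z$ for all $A$. This family contains every $\sem{a}$ and is closed under complement and small unions. We check that it is closed under $\diam$.

Let $Z\in\C$. Clearly $A^0\in\diam Z$ implies $A^1\in\diam Z$. Conversely, suppose that $A\rightsquigarrow B$ and $B^1\in Z$, so that $B^0\in Z$. One of the $k+1$ disjoint intervals $[a_i,b_i]$ misses $\supp(Z)$. By \eqref{e:move}, some automorphism maps this $b_i$ to $a_i$ while fixing $\supp(Z)$ and the other elements of $B$. Let $C$ be the image of $B$. Then $C^0\in Z$, $A\rightsquigarrow C$ and $a_i\in A\cap C$. Hence $A^0\in\diam Z$.

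By Lemma~\ref{l:vec}, no sentence of width at most $k$ distinguishes $\{1,\ldots,n\}^0$ from $\{1,\ldots,n\}^1$. As $k$ was arbitrary, \freshpath{} is not definable in $\VLord$.

For equality atoms, let $\rightsquigarrow$ be the full relation. The proof is the same, with $C$ obtained from $B$ by the transposition of some $a\in A\setminus\supp(Z)$ and some $b\in B\setminus\supp(Z)$, or by the identity if $a=b$.
\end{proof}

\begin{rem}
The basic model for \freshpath{} in \cite{KL19} has one atom in each label, and our ordered model is easily given this form. Replace $A^t$ by a path $A^t_1\to\cdots\to A^t_n$ labelled $\{a_1\},\ldots,\{a_n\}$, and each transition $A^t\to B^t$ by $A^t_n\to B^t_1$. Let $\C$ again consist of the small sets in which membership does not depend on $t$. The check for $\diam$ is trivial at $A^t_j$ for $j<n$, and is the one above for $j=n$.
\end{rem}

\section{Future work}\label{s:fut}

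\noindent\textbf{Other atoms.}
Klin and \L{}e\l{}yk ask whether \freshpath{} is definable when the atoms form the random graph. The induction principles of Section~\ref{s:ind} make no use of order, but the pigeonhole step of Section~\ref{s:lim} does not carry over. For disjoint finite sets $A$ and $B$, the random graph has a vertex adjacent to all of $B$ and to none of $A$, and no automorphism that fixes this one vertex can make $B$ meet $A$. Our argument therefore leaves their question open.

\end{document}
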